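\documentclass[10pt,aps,prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Anomalous $ZZh$ couplings in radiative seesaw models:\\
A $CP$-odd sum rule and texture-independent bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Majorana neutrinos induce anomalous $ZZh$ couplings at one loop. In the seesaw variant whose light neutrinos are massless at tree level, these couplings were recently estimated at $10^{-3}$ ($CP$ even) and $10^{-15}$ ($CP$ odd), for three degenerate heavy states with large mixing. We treat any number of singlets, with arbitrary spectrum and mixing texture. The $CP$-odd form factor obeys an exact cyclic sum rule, which makes it vanish at zero momentum to all orders in the mixing. It vanishes at all momenta unless there are three distinct heavy masses. With three singlets it is bounded by a multiple of the radiative neutrino mass. Four singlets are necessary and sufficient to remove this suppression, and six if lepton number is conserved. We also bound the observable $CP$-even anomalous coupling by the total active--heavy mixing, at every collision energy. For allowed mixing and heavy masses above $700$ GeV, it is below $2.7\times10^{-6}$ in vector-boson fusion and $5\times10^{-5}$ in Higgsstrahlung. The first bound is asymptotically sharp.
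\end{abstract}

\maketitle

\section{Introduction}

In the Standard Model (SM), the mechanism that gives the $Z$ boson its mass also fixes its coupling to the Higgs boson. The tree-level vertex is $i(g/c_W)m_Zg^{\mu\nu}$, so any other Lorentz structure comes from loops or from new physics. Lepton colliders will look for such anomalous couplings (ACs) in Higgsstrahlung and in vector-boson fusion (VBF). In the normalization of Ref.~\cite{NVS}, the best projected sensitivities are about $10^{-3}$ for $CP$-even ACs~\cite{deBlas} and $10^{-2}$ for $CP$-odd ones~\cite{Sha}.

The one-loop vertex is known in the SM~\cite{FJ,Kniehl}, and its $CP$-odd part has been studied for generic flavor-changing couplings~\cite{FCNC}. For Majorana neutrinos, Ilakovac, Kniehl and Pilaftsis calculated the absorptive part of the on-shell $CP$-odd amplitude~\cite{IKP}. Kniehl and Pilaftsis expressed the $CP$-even form factors through Passarino--Veltman functions and found numerically small corrections for three singlets~\cite{KP}. The one-loop matching of the seesaw onto dimension-six operators is also known~\cite{ZZ}.

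The closest work is that of Novales-S\'anchez, V\'azquez-Castro and Salinas~\cite{NVS}. They considered the model of Ref.~\cite{Pilaftsis}, in which light-neutrino masses arise only from loops. With three degenerate heavy neutrinos, they obtained $CP$-even ACs up to $10^{-3}$ and a $CP$-odd AC of order $10^{-15}$.

We consider the same model with any number $n_R$ of singlets. The Majorana fields $n_i$ comprise three light neutrinos and $n_R$ heavy ones, the latter labeled by $I,J,K$. Their neutral couplings are
\begin{equation}
\mathcal L=\frac{m_Z}{2v}Z_\mu\,\overline n\gamma^\mu(\mathcal CP_L-\mathcal C^*P_R)n
-\frac{h}{2v}\,\overline n(YP_L+Y^*P_R)n,\qquad Y=M_n\mathcal C+\mathcal C^*M_n .
\label{L}
\end{equation}
Here $v=246$ GeV, $M_n$ is the diagonal tree-level mass matrix, and $\mathcal C=\mathcal B^\dagger\mathcal B$. The charged-current matrix $\mathcal B$ has columns $B_i\in\mathbb C^3$ and satisfies
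\begin{equation}
\mathcal B\mathcal B^\dagger=\mathbf 1,\qquad \sum_Im_IB_IB_I^{\rm T}=0 .
\label{constraints}
\end{equation}
We denote the lightest heavy mass by $m$, and measure the mixing by
\begin{equation}
\delta_I=B_I^\dagger B_I,\qquad \delta=\sum_I\delta_I=\Tr\mathcal C_{NN}.
\end{equation}

Our results are a sum rule for the $CP$-odd AC, Eq.~\eqref{sumrule}; bounds valid for all textures and collision energies, Eqs.~\eqref{HSall} and \eqref{VBF}; and the minimal singlet content needed for $CP$ violation. They show that observable $CP$-even ACs of order $10^{-3}$ are excluded, and that $10^{-15}$ is not an intrinsic scale of the $CP$-odd AC. All numbers are obtained by substitution into analytic expressions.

Section~\ref{vertex} contains the one-loop vertex and its exact properties. Section~\ref{estimations} derives the bounds for both production processes and classifies the $CP$-violating cases. We conclude in Section~\ref{summary}. Details of the model and one integral estimate are given in the appendices.

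\section{The $ZZh$ vertex and its neutrino contributions}
\label{vertex}

\subsection{Anomalous couplings}

Let $Z^\mu(p_1)$, $Z^\nu(p_2)$ and $h(q)$ be incoming. Up to terms proportional to $p_1^\mu$, the vertex $i\Gamma^{\mu\nu}$ is given by
\begin{equation}
\Gamma^{\mu\nu}=\frac{g}{m_W}\Big(Fg^{\mu\nu}-\Delta_2\,p_2^\mu p_1^\nu-\Delta_3\,p_2^\mu p_2^\nu-\tilde\lambda_1\,\epsilon^{\mu\nu\alpha\beta}p_{1\alpha}p_{2\beta}\Big).
\label{Gamma}
\end{equation}
The quantities $\Delta_2$, $\Delta_3$ and $\tilde\lambda_1$ are those of Ref.~\cite{NVS}. The first two reduce to the couplings $\lambda_2$ and $\lambda_3$ of that work when its dimension-eight terms are dropped.

Each $Z$ boson is either on shell or attached to a lepton current, which is conserved for massless leptons. Structures containing $p_1^\mu$ or $p_2^\nu$ therefore drop out of the amplitudes, and the observable anomalous structures are those of $\Delta_2$ and $\tilde\lambda_1$. We keep $\Delta_3$ because it gives the largest Higgsstrahlung value in Ref.~\cite{NVS}. The coefficient $F$ multiplies the tree-level structure and must be renormalized together with the self-energies~\cite{KP}. We do not consider it here.

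\subsection{One-loop contributions for arbitrary masses and mixing}

The cubic term of $\frac12\Tr\ln(i\slashed\partial-M_n+\cdots)$ gives two equal orderings of the $Z$ vertices, which compensate the Majorana factor $\frac12$. With $\ell_1=\ell+p_1$ and $\ell_2=\ell-p_2$,
\begin{equation}
i\Gamma^{\mu\nu}=-\frac{m_Z^2}{v^3}\sum_{ijk}\int\!\frac{d^d\ell}{(2\pi)^d}
\frac{{\rm tr}\big[\hat Y_{ji}(\slashed\ell_1+m_i)\gamma^\mu\hat{\mathcal C}_{ik}(\slashed\ell+m_k)\gamma^\nu\hat{\mathcal C}_{kj}(\slashed\ell_2+m_j)\big]}
{(\ell_1^2-m_i^2)(\ell_2^2-m_j^2)(\ell^2-m_k^2)},
\end{equation}
where $\hat Y=YP_L+Y^*P_R$ and $\hat{\mathcal C}=\mathcal CP_L-\mathcal C^*P_R$. The term with three propagator masses contributes only to $F$. The terms with one mass give the trace
\begin{equation}
4\big(t_1\re A+t_2\re A'-t_3\re E\big)+4\big(\epsilon_1\im A-\epsilon_2\im A'+\epsilon_3\im E\big),
\end{equation}
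with
\begin{equation}
A=m_iY^*_{ji}\mathcal C_{ik}\mathcal C_{kj},\qquad
A'=m_jY_{ji}\mathcal C_{ik}\mathcal C_{kj},\qquad
E=m_kY_{ji}\mathcal C_{ik}\mathcal C^*_{kj}.
\label{AAE}
\end{equation}
Here $4t_n={\rm tr}\,G_n$ and $-4i\epsilon_n={\rm tr}(\gamma_5G_n)$, for the three products $G_n$ listed below.

Assign Feynman parameters $x,y,z$ to the lines $i,j,k$, and shift $\ell\to\ell-xp_1+yp_2$. Terms quadratic in the new loop momentum contribute only to $F$. The remaining terms are ultraviolet finite, with the following coefficients:
\begin{equation}
\begin{array}{l|ccc}
 & \ p_2^\mu p_1^\nu\ \text{in}\ t_n\ & \ p_2^\mu p_2^\nu\ \text{in}\ t_n\ & \ \epsilon^{\mu\nu\alpha\beta}p_{1\alpha}p_{2\beta}\ \text{in}\ \epsilon_n\\ \hline
G_1=\gamma^\mu\slashed\ell\gamma^\nu\slashed\ell_2 & x(1-2y) & -2y(1-y) & -x\\
G_2=\slashed\ell_1\gamma^\mu\slashed\ell\gamma^\nu & y(1-2x) & 2y^2 & -y\\
G_3=\slashed\ell_1\gamma^\mu\gamma^\nu\slashed\ell_2 & z & 0 & -z
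\end{array}
\end{equation}

We now sum over the light states exactly. Let $a,b,c$ run over $0,1,\dots,n_R$, where $0$ stands for the three light neutrinos together and $m_0=0$. Define the $3\times3$ matrices
\begin{equation}
H_I=B_IB_I^\dagger,\qquad H_0=\mathbf 1-\sum_IH_I,\qquad X_I=m_IB_IB_I^{\rm T},\qquad X_0=0,
\end{equation}
and the invariants
\begin{equation}
T_{abc}=\Tr(H_aH_cH_b),\qquad S_{ab;c}=\Tr(H_cX_bX_a^\dagger).
\end{equation}
The real part of $T_{abc}$ is totally symmetric, its imaginary part is totally antisymmetric, and $S_{ba;c}=S_{ab;c}^*$. Inserting $Y$ from Eq.~\eqref{L} and $\mathcal C_{ij}=B_i^\dagger B_j$ into Eq.~\eqref{AAE} gives
\begin{equation}
A=m_a^2T_{abc}+S_{ab;c},\qquad A'=m_b^2T_{abc}+S_{ab;c},\qquad E=S_{bc;a}+S_{ac;b}.
\end{equation}
The momentum integral supplies a factor $-i/(16\pi^2D)$, where
\begin{equation}
D=D_0-xy\,q^2-xz\,p_1^2-yz\,p_2^2-i0,\qquad D_0=xm_a^2+ym_b^2+zm_c^2 .
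\end{equation}
Writing $\int_\triangle=\int_0^1dx\int_0^{1-x}dy$, with $z=1-x-y$, we obtain
\begin{align}
\Delta_2&=-\kappa\sum_{abc}\int_\triangle\frac{\re[x(1-2y)A+y(1-2x)A'-zE]}{D},\label{D2}\\
\Delta_3&=2\kappa\sum_{abc}\int_\triangle\frac{\re[y(1-y)A-y^2A']}{D},\label{D3}\\
\tilde\lambda_1&=-\kappa\sum_{abc}\int_\triangle\frac{\im[-xA+yA'-zE]}{D},
\qquad \kappa=\frac{m_Z^2}{8\pi^2v^2}\simeq1.74\times10^{-3}.\label{odd}
\end{align}
These expressions are exact in the mixing. They describe the same triangle as Refs.~\cite{IKP,KP,NVS}, in a form suited to the arguments below. As a check, a fermion with a vector coupling has $A=A'=-E$, which gives the familiar $h\to\gamma\gamma$ weight $1-4xy$. The combinations of mixing factors in Eq.~\eqref{odd} also match those in Eq.~(31) of Ref.~\cite{IKP}.

At low momentum we will use
\begin{equation}
\rho_a=\frac1{\sigma+m_a^2},\qquad R_n=\sum_a\rho_a^nH_a,\qquad \mathcal X_n=\sum_I\rho_I^nX_I .
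\end{equation}
Combining denominators and integrating over $\sigma$ shows that, for $n=\alpha+\beta+\gamma>4$,
\begin{equation}
\int_\triangle\frac{x^{\alpha-1}y^{\beta-1}z^{\gamma-1}}{D_0^{\,n-4}}
=\frac{\Gamma(\alpha)\Gamma(\beta)\Gamma(\gamma)}{6\,\Gamma(n-4)}\int_0^\infty d\sigma\,\sigma^3\rho_a^\alpha\rho_b^\beta\rho_c^\gamma .
\label{sigma}
\end{equation}

\subsection{A sum rule for the $CP$-odd coupling}
\label{sumrulesec}

Put $s_c=\im S_{ab;c}$, $s_a=\im S_{bc;a}$ and $s_b=\im S_{ca;b}$. The numerator in Eq.~\eqref{odd} is the first of the following three expressions:
\begin{align}
&(ym_b^2-xm_a^2)\im T_{abc}+(y-x)s_c-z(s_a-s_b),\nonumber\\
&(zm_c^2-ym_b^2)\im T_{abc}+(z-y)s_a-x(s_b-s_c),\label{three}\\
&(xm_a^2-zm_c^2)\im T_{abc}+(x-z)s_b-y(s_c-s_a).\nonumber
\end{align}
The other two follow from it by cyclic relabeling of the pairs $(a,x)$, $(b,y)$, $(c,z)$. In $D$, this relabeling permutes the three virtualities cyclically. The three expressions add up to zero. Hence $\tilde\lambda_1(q^2;p_1^2,p_2^2)$ satisfies
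\begin{equation}
\tilde\lambda_1(u_1;u_2,u_3)+\tilde\lambda_1(u_2;u_3,u_1)+\tilde\lambda_1(u_3;u_1,u_2)=0 .
\label{sumrule}
\end{equation}
The derivation uses only the Hermiticity of $\mathcal C$ and the form of $Y$. Keeping the light states separate, it therefore applies to any type-I seesaw, including those with tree-level light masses.

In particular, $\tilde\lambda_1$ vanishes when the three virtualities are equal. At zero momentum this means that \emph{the one-loop coefficient of $hZ_{\mu\nu}\tilde Z^{\mu\nu}$ is zero to all orders in $v/m$}, whatever the phases of the model.

Only triangles with at least two heavy lines contribute to Eq.~\eqref{odd}, so $\tilde\lambda_1$ is analytic near zero momentum [see Eq.~\eqref{Dbound}]. The sum rule and Bose symmetry then fix the form of its leading term:
\begin{equation}
\tilde\lambda_1=-\kappa\,\mathcal K\,(2q^2-p_1^2-p_2^2)+O(p^4/m^4).
\label{lowodd}
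\end{equation}
To find $\mathcal K$, differentiate Eq.~\eqref{odd} with respect to $q^2$ at the origin. The $E$ term acquires the symmetric weight $xyz$ and cancels by antisymmetry. The $A$ and $A'$ terms are equal, so $\mathcal K=\sum_{abc}\im A'\int_\triangle xy^2/D_0^2$. Using Eq.~\eqref{sigma}, the identity $m_b^2\rho_b^3=\rho_b^2-\sigma\rho_b^3$ and the reality of $\Tr(R_2R_1R_2)$, we get
\begin{equation}
\mathcal K=\frac13\int_0^\infty d\sigma\,\sigma^3\,\im\Tr\big(\sigma R_1R_2R_3+R_1\mathcal X_3\mathcal X_2^\dagger\big).
\label{K}
\end{equation}

Furthermore, \emph{$\tilde\lambda_1$ vanishes at all momenta if the heavy masses take at most two values}. To see this, add the $H_I$ and $X_I$ of states with equal mass, obtaining $H_{1,2}$ and $X_{1,2}$. The only independent imaginary part of $T$ is $\im\Tr(H_0H_1H_2)$, which vanishes because $H_0=\mathbf 1-H_1-H_2$. Equation~\eqref{constraints} gives $X_2=-X_1$, so each nonzero $S_{ab;c}$ equals $\pm\Tr(H_cX_1X_1^\dagger)$ and is real. This covers, for example, the massless limit of the two-singlet model of Ref.~\cite{Han}.

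For a single heavy mass the argument does not need the second condition in Eq.~\eqref{constraints}. The strict one-loop result for the degenerate spectrum of Ref.~\cite{NVS} is therefore zero for every texture. That work keeps a radiative mass $m_\nu=0.45$ eV in the light propagators, which is an effect of higher loop order. Its result has the corresponding size, $\kappa m_\nu/m\simeq10^{-15}$.

\subsection{The $CP$-even coupling at low momentum}

Set $D=D_0$ in Eq.~\eqref{D2}. The symmetry of $\re T$ turns its weight into $2x(1-y-z)m_a^2=2x^2m_a^2$. After relabeling the $E$ terms, the weight of $\re S_{ab;c}$ is $x+y-4xy-2y$, whose symmetric part is $-4xy$. Equation~\eqref{sigma} then gives
\begin{equation}
\Delta_2(0)=-\frac{2\kappa}{3}\int_0^\infty d\sigma\,\sigma^3\Big[\sum_Im_I^2\rho_I^3\Tr(H_IR_1^2)-\Tr(R_1\mathcal X_2\mathcal X_2^\dagger)\Big].
\label{D20}
\end{equation}
Both traces are nonnegative, and $(1-\delta)\mathbf 1\leqslant H_0\leqslant\sigma R_1\leqslant\mathbf 1$. Since $\int_0^\infty\sigma m_I^2\rho_I^3\,d\sigma=\frac12$, the first term contributes between $(1-2\delta)\delta/3$ and $\delta/3$ to $-\Delta_2(0)/\kappa$.

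For the second term, the Frobenius norm of $\mathcal X_2$ is at most $\sum_I\delta_Im_I\rho_I^2$. Minkowski's inequality and $\int_0^\infty\sigma^2m_I^2\rho_I^4\,d\sigma=\frac13$ bound its contribution in modulus by $2\delta^2/9$. For every $n_R$, spectrum and texture, therefore,
\begin{equation}
\frac\delta3-\frac{8\delta^2}{9}\ \leqslant\ -\frac{\Delta_2(0)}{\kappa}\ \leqslant\ \frac\delta3 .
\label{twosided}
\end{equation}
The term linear in $\delta$ is a dimension-six effect, of the order covered by Ref.~\cite{ZZ}. Equation~\eqref{twosided} shows that the sum of all higher orders in the mixing can only lower it.

The benchmark of Ref.~\cite{NVS} has $\sum_IH_I=\vartheta\mathbf 1$, with $\vartheta=\hat\rho^2/(1+\hat\rho^2)$ and $\hat\rho=0.65$. For it, Eq.~\eqref{D20} gives $\Delta_2(0)=-\frac\kappa3\vartheta(1-\vartheta)(3-\vartheta)\simeq-3\times10^{-4}$, of the order reported there.

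\section{Estimations and discussion of results}
\label{estimations}

Write the light-neutrino mixing matrix as $(\mathbf 1-\eta)U$, with $\eta$ Hermitian and $U$ unitary. Then $\delta=\Tr(2\eta-\eta^2)$. For any number of singlets above the electroweak scale, the global fit of Ref.~\cite{Blennow} (Table 6) gives $\Tr\eta<2.1\times10^{-3}$ at 95\% C.L. Thus
\begin{equation}
\delta<4.2\times10^{-3}.
\label{fit}
\end{equation}
The benchmark of Ref.~\cite{NVS}, which was chosen to respect direct searches, has $\delta=0.89$. It also fails the second condition in Eq.~\eqref{constraints}, which requires mixing of rank one when $n_R=3$ (Appendix~\ref{model}).

From now on $q^2=m_h^2$. The inequalities assume $\delta\leqslant\frac14$ and $m\geqslant2m_h$. Numerical values use Eq.~\eqref{fit} and, as in Ref.~\cite{NVS}, $m\geqslant700$ GeV. We define
\begin{equation}
r_h=\frac{m_h^2}{m^2},\qquad r=\frac{\max(m_h^2,|p_1^2|,|p_2^2|)}{m^2}.
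\end{equation}

A triangle with exactly one heavy line contributes only if that line is $a$ or $b$. Separating such triangles gives
\begin{align}
\Delta_2&=-\kappa\sum_I\Tr(H_IH_0^2)\big[\varphi_I(p_1^2,p_2^2)+\varphi_I(p_2^2,p_1^2)\big]+\Delta_2^{\rm hh},\label{split}\\
\varphi_I(u,w)&=\int_\triangle\frac{m_I^2\,x(1-2y)}{xm_I^2-xy\,m_h^2-xz\,u-yz\,w-i0}.\label{phi}
\end{align}
Here $0\leqslant\Tr(H_IH_0^2)\leqslant\delta_I$, and $\Delta_2^{\rm hh}$ collects the triangles with at least two heavy lines. For those triangles, with $\delta_0\equiv1$,
\begin{equation}
|T_{abc}|\leqslant\delta_a\delta_b\delta_c,\qquad |S_{ab;c}|\leqslant m_am_b\,\delta_a\delta_b\delta_c,\qquad \sum_{abc}|\im T_{abc}|\leqslant4\delta^3 .
\label{TS}
\end{equation}
The first two inequalities follow from $\|H_0\|\leqslant1$ and the fact that $H_I$ and $X_I$ have rank at most one. The third follows from $\im T_{0JK}=-\sum_I\im T_{IJK}$. Also, $xy+yz+zx$ does not exceed the sum of any two Feynman parameters, so for these triangles
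\begin{equation}
|D-D_0|\leqslant rD_0 .
\label{Dbound}
\end{equation}

Suppose that $D\geqslant(1-\bar r)D_0$ for all of them, with some $\bar r<1$. We use $xm_a^2+ym_b^2\leqslant D_0$ and $2\sqrt{xy}\,m_am_b\leqslant D_0$, together with
\begin{equation}
\int_\triangle|1-2y|=\frac14,\qquad\int_\triangle\sqrt{\frac xy}=\frac\pi4,\qquad\int_\triangle\sqrt{xy}=\frac\pi{24}.
\end{equation}
Taking moduli in Eqs.~\eqref{D2} and \eqref{odd}, and noting that $x+y\geqslant4xy$, we find
\begin{align}
|\Delta_2^{\rm hh}|&\leqslant\frac{\kappa\delta^2}{1-\bar r}\Big[\frac{2+\delta}{2}+\frac{5\pi}{12}(1+\delta)\Big]\leqslant\frac{3\kappa\delta^2}{1-\bar r},\label{rem}\\
|\tilde\lambda_1|&\leqslant\frac{\kappa\delta^2}{1-\bar r}\Big[2\delta+\frac\pi2(1+\delta)\Big]\leqslant\frac{5\kappa\delta^2}{2(1-\bar r)}.\label{remodd}
\end{align}
In each bracket the first term comes from $T$ and the second from $S$.

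\subsection{Scenario 1: $Z^*Zh$}

In Higgsstrahlung, $p_1^2=m_Z^2$ and $p_2^2=s\geqslant(m_h+m_Z)^2$. The denominator in Eq.~\eqref{phi} now vanishes inside the integration region, because a $Z$ boson can produce two light neutrinos. We handle this by changing variables to
\begin{equation}
x=\frac{\tau}{1+\tau},\qquad y=\frac{\xi}{1+\tau},\qquad z=\frac{1-\xi}{1+\tau},
\label{tauxi}
\end{equation}
with $0\leqslant\xi\leqslant1$ and $\tau\geqslant0$. For the one-heavy-line denominator, $m_I^2\,dx\,dy/D=d\xi\,d\tau/[(1+\tau)Q]$, where
\begin{equation}
Q=\tau^2+\alpha\tau-\beta-i0,\qquad \alpha=1-\frac{(1-\xi)u+\xi m_h^2}{m_I^2},\qquad\beta=\frac{\xi(1-\xi)w}{m_I^2}.
\end{equation}
For $\beta>0$ and any real $\alpha$, one zero of $Q$ is negative and the other lies just above the positive axis. We may therefore rotate the contour to $\tau=-it$, $t>0$. There $|Q|^2=(t^2+\beta)^2+\alpha^2t^2$ and $|1-2y|\leqslant1$, so
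\begin{equation}
|\varphi_I|\leqslant\int_0^1d\xi\int_0^\infty\frac{dt}{(1+t^2)\sqrt{t^2+\alpha^2}} .
\end{equation}

For $u=m_Z^2$ we have $1-r_h\leqslant\alpha\leqslant1$, which gives $|\varphi_I|\leqslant1/(1-r_h)$. For $u=s$, the inequality $t^2+\alpha^2\geqslant2t|\alpha|$ bounds the $t$ integral by $\pi/(2\sqrt{|\alpha|})$. In this case $\alpha=\alpha_0[1-\lambda(1-\xi)]$, with $\alpha_0\geqslant1-r_h$ and $\lambda>0$. The integral $\int_0^1|1-\lambda\xi|^{-1/2}d\xi$ is at most $2$ for $\lambda\leqslant1$. For $\lambda>1$ it equals $2(1+\sqrt{\lambda-1})/\lambda\leqslant1+\sqrt2$. Since $r_h\leqslant\frac14$,
\begin{equation}
|\varphi_I(m_Z^2,s)|+|\varphi_I(s,m_Z^2)|\leqslant\frac1{1-r_h}+\frac{\pi(1+\sqrt2)}{2\sqrt{1-r_h}}<6 .
\end{equation}
Appendix~\ref{threshold} applies the same rotation to the triangles with several heavy lines. Adding the two estimates gives, \emph{at every collision energy},
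\begin{equation}
|\Delta_2|\leqslant\kappa(6\delta+200\delta^2)<5\times10^{-5},\qquad
|\tilde\lambda_1|\leqslant150\,\kappa\delta^2<5\times10^{-6}.
\label{HSall}
\end{equation}
This includes the region $\sqrt s\simeq m_I$, where Ref.~\cite{NVS} found the maxima of $|\Delta_2|$. The constants in Eq.~\eqref{HSall} are not optimal.

Below threshold, where $r=s/m^2<1$, the sum rule strengthens the $CP$-odd bound. Because $\tilde\lambda_1$ vanishes at zero momentum, we may replace $1/D$ by $1/D-1/D_0$ in Eq.~\eqref{odd}. By Eq.~\eqref{Dbound}, this difference is at most $r/[(1-r)D_0]$ in modulus. The steps leading to Eq.~\eqref{remodd} then give
\begin{equation}
|\tilde\lambda_1|\leqslant\frac52\,\kappa\delta^2\frac{r}{1-r},
\label{HSodd}
\end{equation}
which is at most $8\times10^{-8}$ for $\sqrt s\leqslant500$ GeV.

We also bound $\Delta_3$ for $r<1$. Let $L_I=\ln(m_I^2/s)$. The one-heavy-line terms of Eq.~\eqref{D3} have weight $2y(1-y)$, with $w=s$, and weight $-2x^2$, with $w=m_Z^2$. On the rotated contour,
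\begin{equation}
|y(1-y)|\leqslant\frac{\xi(1-\xi)+\xi t}{1+t^2},\qquad
\frac{|Q|}{1-r}\geqslant\max\Big(\sqrt{t^2+\beta^2},\ t\sqrt{1+t^2}\Big).
\end{equation}
Splitting the range at $t=1$ gives $\int_0^\infty dt/[(1+t^2)\sqrt{t^2+\beta^2}]\leqslant\ln(1/\beta)+\frac54$ for $\beta\leqslant1$. Apart from a common factor $1/(1-r)$, the terms $\xi(1-\xi)$, $\xi t$ and $x^2$ therefore contribute at most $\frac13L_I+\frac{35}{36}$, $\frac\pi4$ and $1$. Their sum is below $(L_I+9)/3$.

For two or more heavy lines, with $a=I$, we use $2y(1-y)\leqslant\frac12$ and
\begin{equation}
\int_\triangle\frac{m_I^2}{D_0}\leqslant\int_0^1dy\,\ln\Big(1+\frac{m_I^2}{ym^2}\Big)\leqslant L_I+1+\ln2 .
\end{equation}
The other $T$ integral is at most $\frac13$, and the $S$ integral is at most $\frac\pi4$. By Eq.~\eqref{TS}, these triangles add at most $\kappa\delta(1+\delta)\sum_I\delta_I(L_I+4)/(1-r)$. Altogether,
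\begin{equation}
|\Delta_3|\leqslant\frac{\kappa(1+4\delta)}{3(1-r)}\sum_I\delta_I\Big(\ln\frac{m_I^2}{s}+9\Big).
\end{equation}
For $\sqrt s\leqslant500$ GeV and heavy masses between $0.7$ and $3$ TeV, this is below $7\times10^{-5}$.

\subsection{Scenario 2: $Z^*Z^*h$}

In VBF, $p_1^2,p_2^2\leqslant0$. Every contributing triangle has $a$ or $b$ heavy, so
\begin{equation}
D\geqslant D_0-xy\,m_h^2\geqslant(1-r_h)D_0 .
\end{equation}
The form factors are thus real, and Eqs.~\eqref{rem} and \eqref{remodd} hold with $\bar r=r_h$ for arbitrarily large momentum transfers.

To bound $\varphi_I$, write $1-2y=x+(z-y)$ in Eq.~\eqref{phi}. Its denominator obeys
\begin{equation}
D(x,y,z)-D(x,z,y)=x(z-y)(m_h^2-u),
\end{equation}
which has the sign of $z-y$. Symmetrizing in $y$ and $z$ shows that the term with $z-y$ contributes a nonpositive amount. Hence $(1-r_h)\varphi_I\leqslant\int_\triangle x=\frac16$. The original integrand is negative only for $y>\frac12$, so $(1-r_h)\varphi_I\geqslant-\int_{1/2}^1(2y-1)(1-y)\,dy=-\frac1{24}$.

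It follows that, \emph{over the whole VBF phase space and at every energy},
\begin{equation}
|\Delta_2|\leqslant\frac{\kappa}{1-r_h}\Big(\frac\delta3+3\delta^2\Big)<2.7\times10^{-6},\qquad
|\tilde\lambda_1|\leqslant\frac{5\kappa\delta^2}{2(1-r_h)}<8\times10^{-8}.
\label{VBF}
\end{equation}
The coefficient $\frac13$ cannot be lowered. By dominated convergence, $\Delta_2$ approaches its zero-momentum value as $r\to0$. Equation~\eqref{twosided} puts that value at $-2.4\times10^{-6}$ when $\delta$ saturates Eq.~\eqref{fit}.

\subsection{Singlet content required for $CP$ violation}

For $n_R\leqslant2$ the $CP$-odd AC vanishes, by Section~\ref{sumrulesec}. For larger $n_R$ we ask whether it can survive when the light neutrinos are required to be light. Their one-loop mass matrix is proportional to $\sum_If_IX_I$, where $f_I=f(m_I^2)$ and $f$ is the strictly increasing function in Eq.~\eqref{f}.

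\paragraph*{Three singlets.}
The mixing has rank one, so $B_I=\theta_I\hat e$ for a unit vector $\hat e$. Put $\zeta_I=m_I\theta_I^2$. All $H_a$ commute, and hence
\begin{equation}
\im T_{abc}=0,\qquad S_{IJ;c}=\zeta_I^*\zeta_J\,\omega_c,\qquad \omega_c=\hat e^\dagger H_c\hat e\geqslant0,\qquad\sum_c\omega_c=1 .
\label{rankone}
\end{equation}
Equation~\eqref{constraints} says that $\zeta_1,\zeta_2,\zeta_3$ form a closed triangle in the complex plane. Twice its signed area,
\begin{equation}
\mathcal A=\im(\zeta_1^*\zeta_2)=\im(\zeta_2^*\zeta_3)=\im(\zeta_3^*\zeta_1),
\end{equation}
is the only $CP$-odd invariant in the loop. With $\mu=\sum_If_I\zeta_I$, the single light mass generated by Eq.~\eqref{mloop} is related to this area through
\begin{equation}
m_\nu=\frac{(1-\delta)|\mu|}{16\pi^2v^2},\qquad \mathcal A\,(f_2-f_3)=\im(\zeta_1^*\mu).
\label{area}
\end{equation}
If $m_\nu=0$, then either $\mathcal A=0$ or two heavy masses coincide. In both cases $\tilde\lambda_1=0$ at all momenta.

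For $r<1$ this statement has a quantitative form that is uniform in the mass splittings. Relabel the $E$ terms so that the lines carrying $\zeta_I^*$ and $\zeta_J$ have parameters $x$ and $y$. Then
\begin{equation}
\tilde\lambda_1=-2\kappa\mathcal A\,(\Omega_{12}+\Omega_{23}+\Omega_{31}),
\end{equation}
where $\Omega_{IJ}=\Omega(m_I^2,m_J^2)$ is the part of
\begin{equation}
\sum_c\omega_c\int_\triangle\Big(\frac{y-x}{D}-\frac y{D'}-\frac y{D''}\Big)
\end{equation}
that is antisymmetric in $m_I^2$ and $m_J^2$. The denominators $D'$ and $D''$ are $D$ with permuted virtualities.

At zero momentum this integral is symmetric, so we may subtract $1/D_0$ from each inverse denominator. Let $G=(1-r)^{-2}-1$. By Eq.~\eqref{Dbound}, the derivative of $1/D-1/D_0$ with respect to $\ln m_I^2$ or $\ln m_J^2$ has modulus at most $G/D_0\leqslant G/[(x+y)m^2]$. Since $\int_\triangle(|y-x|+2y)/(x+y)=\frac34$, the logarithmic derivatives of $\Omega$ are bounded by $3G/(4m^2)$.

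Order the masses as $m=m_1\leqslant m_2<m_3$; the case $m_2=m_3$ gives zero. The cyclic sum equals $(\Omega_{12}-\Omega_{13})+(\Omega_{23}-\Omega_{22})$. With Eqs.~\eqref{area} and \eqref{fprime}, we obtain
\begin{equation}
|\Omega_{12}+\Omega_{23}+\Omega_{31}|\leqslant\frac{3G}{2m^2}\ln\frac{m_3^2}{m_2^2},\qquad
|\mathcal A|\leqslant\frac{2m\,\delta\,|\mu|}{(m_h^2+3m_Z^2)\ln(m_3^2/m_2^2)} .
\end{equation}
The logarithms cancel in the product, leaving
\begin{equation}
|\tilde\lambda_1|\leqslant\frac{12m_Z^2}{m_h^2+3m_Z^2}\,\frac{\delta}{1-\delta}\,\frac{m_\nu}{m}\Big[\frac1{(1-r)^2}-1\Big].
\label{massbound}
\end{equation}
For $m_\nu\leqslant0.45$ eV~\cite{KATRIN} and $\sqrt s\leqslant500$ GeV, the one-loop AC is thus below $2.2\times10^{-14}$ in both processes, for all phases and splittings.

\paragraph*{Four singlets.}
One more singlet removes the link to $m_\nu$. Take four distinct masses and rank-one mixing. Choose the real vectors $(\re\zeta_I)$ and $(\im\zeta_I)$ to form a basis of the plane in $\mathbb R^4$ orthogonal to $(1,1,1,1)$ and $(f_I)$. The light masses then vanish at tree level and at one loop, and the overall scale of $\zeta$ sets $\delta$. Equation~\eqref{K} becomes
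\begin{equation}
\mathcal K=\frac13\int_0^\infty d\sigma\,\sigma^3\,(\hat e^\dagger R_1\hat e)\sum_{IJ}\im(\zeta_I^*\zeta_J)\,\rho_I^2\rho_J^3 .
\label{K4}
\end{equation}

We claim that the double sum never vanishes. It is the determinant of the scalar products of $(\re\zeta_I)$ and $(\im\zeta_I)$ with $(\rho_I^2)$ and $(\rho_I^3)$. If it vanished at some $\sigma>0$, a function $c_0+c_1f+c_2\rho^2+c_3\rho^3$ with $(c_2,c_3)\neq(0,0)$ would have four distinct zeros in $\rho$. By Rolle's theorem,
\begin{equation}
\frac{c_1}{\rho}\frac{df}{d\rho}+2c_2+3c_3\rho
\end{equation}
would have three. This is impossible for $c_1=0$. It is also impossible for $c_1\neq0$, because $\rho^{-1}df/d\rho$ is strictly concave (Appendix~\ref{model}). The integrand in Eq.~\eqref{K4} therefore has a fixed sign, and \emph{$\mathcal K\neq0$ for every choice of four distinct masses}.

To illustrate the size, we keep only the leading terms in $\delta$, $r$ and $r_h$. The line $c$ is then light, and direct integration of $xy^2/D_0^2$ gives
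\begin{equation}
\mathcal K\simeq\frac13\sum_{I<J}\im(\zeta_I^*\zeta_J)\,
\frac{3(m_J^4-m_I^4)-(m_I^4+4m_I^2m_J^2+m_J^4)\ln(m_J^2/m_I^2)}{(m_J^2-m_I^2)^4}.
\end{equation}
In this limit $f_I$ is linear in $\ln m_I$. Both mass conditions are then solved by $m_I=m(1,2,4,8)$ and $\zeta_I\propto(1,\,-2+i,\,1-2i,\,i)$, for which $\mathcal K\simeq-2.6\times10^{-4}\delta^2/m^2$.

For Higgsstrahlung with $\delta=10^{-3}$, $m=700$ GeV and $\sqrt s=500$ GeV, Eq.~\eqref{lowodd} gives $|\tilde\lambda_1|\sim2\times10^{-13}$. This is about two orders of magnitude above the value in Ref.~\cite{NVS}, with a total mixing nearly a thousand times smaller. It is an estimate, since $r\simeq\frac12$ here. The cancellation of the light masses is a tuning, and we have not calculated its two-loop correction.

\paragraph*{Conserved lepton number.}
If lepton number is exact, the light masses vanish to all orders without tuning. The heavy states that mix are Dirac fermions, so three distinct masses require $n_R\geqslant6$.

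Six singlets suffice. Let $I=1,2,3$ now label the Dirac pairs. Each has columns $B_I/\sqrt2$ and $iB_I/\sqrt2$, so that $H_I=B_IB_I^\dagger$ and $X_I=0$. From $R_n=\rho_0^n\mathbf 1+\sum_I(\rho_I^n-\rho_0^n)H_I$ we find
\begin{equation}
\im\Tr(R_1R_2R_3)=\mathcal J\det(\rho_I^n-\rho_0^n)=\mathcal J\prod_{0\leqslant a<b\leqslant3}(\rho_b-\rho_a),\qquad\mathcal J=\im\Tr(H_1H_2H_3).
\end{equation}
Equation~\eqref{K} then gives, exactly in the mixing,
\begin{equation}
\mathcal K=\frac{\mathcal J}{3}\,m_1^2m_2^2m_3^2\prod_{I<J}(m_J^2-m_I^2)\int_0^\infty\frac{\sigma\,d\sigma}{\prod_I(\sigma+m_I^2)^3}.
\label{K6}
\end{equation}
This is nonzero whenever the masses differ and $\mathcal J\neq0$. For instance, $B_I$ along $(1,0,0)$, $(1,1,0)$ and $(1,i,0)$ gives $\mathcal J=\delta_1\delta_2\delta_3/4$. The product of an invariant and mass differences is familiar from quark mixing~\cite{Jarlskog}, and a similar dependence on three distinct masses occurs in the $CP$-odd $ZZZ$ vertex of two-Higgs-doublet models~\cite{BM}.

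\section{Summary and conclusions}
\label{summary}

We have analyzed the one-loop anomalous $ZZh$ couplings of the radiative seesaw for any number of singlets, without choosing a texture or a mass pattern.

The $CP$-odd form factor obeys the sum rule \eqref{sumrule} and has no momentum-independent part. It needs three distinct heavy masses and is at least quadratic in the total mixing. If the tree-level and one-loop light masses both vanish, it can be nonzero if and only if $n_R\geqslant4$. With exact lepton number the condition is $n_R\geqslant6$. For three singlets it is controlled by the light mass through Eq.~\eqref{massbound}.

The observable $CP$-even AC is controlled by the nonunitarity of lepton mixing. Present limits place it below $2.7\times10^{-6}$ in VBF and $5\times10^{-5}$ in Higgsstrahlung, at any energy. It therefore cannot reach the projected sensitivity of $10^{-3}$.

These bounds concern the anomalous Lorentz structures of the vertex. Heavy neutrinos also change production rates through the $g^{\mu\nu}$ term, the Fermi constant and other diagrams. Those effects are not bounded here.

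\appendix

\section{The model}
\label{model}

In the basis $(\nu_L,\nu_R^{\rm c})$, the seesaw mass matrix has a vanishing active $3\times3$ block. Let $\nu_L=\mathcal Bn_L$, where $\mathcal B=(\mathcal B_\nu,\mathcal B_N)$ consists of the first three rows of the unitary diagonalizing matrix $\mathcal U$. The $Z$ boson couples only to $\nu_L$, which gives $\mathcal C=\mathcal B^\dagger\mathcal B$. The Higgs field enters the mass term through $\nu_L\to(1+h/v)\nu_L$, that is, $n_L\to(\mathbf 1+h\mathcal C/v)n_L$. This gives $Y$ in Eq.~\eqref{L}.

The vanishing of the active block reads $\mathcal BM_n\mathcal B^{\rm T}=0$. For massless light states it is the second condition in Eq.~\eqref{constraints}. Conversely, take any masses $m_I$ and vectors $B_I$ that obey this condition and have $\delta<1$. Set $\mathcal B_\nu=H_0^{1/2}$ and complete $\mathcal B$ to a unitary matrix $\mathcal U$. Then $\mathcal U^*M_n\mathcal U^\dagger$ is a seesaw mass matrix. All the examples in the text are therefore realized in the model.

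Equation~\eqref{constraints} states that the row space of $\mathcal B_N\,{\rm diag}(\sqrt{m_I})$ is orthogonal to itself under the symmetric bilinear form of $\mathbb C^{n_R}$. Its dimension is thus at most $n_R/2$. For $n_R=3$ this is the known rank-one condition~\cite{KS}.

The one-loop light-neutrino mass matrix is~\cite{Pilaftsis} (see also the appendix of Ref.~\cite{NVS})
\begin{equation}
m_\nu^{\rm 1\,loop}=\frac{1}{16\pi^2v^2}\,\mathcal B_\nu^\dagger\Big(\sum_If(m_I^2)X_I\Big)\mathcal B_\nu^*,
\label{mloop}
\end{equation}
where, with $k_h=1$ and $k_Z=3$,
\begin{equation}
f(u)=\sum_{V=h,Z}k_Vm_V^2\,\frac{u\ln(u/m_V^2)}{u-m_V^2}
=\sum_{V=h,Z}k_Vm_V^2\int_0^\infty\frac{u\,dt}{(t+u)(t+m_V^2)} .
\label{f}
\end{equation}
The integral shows that $f$ is strictly increasing. Two further properties were used in the text.

First, for $w\geqslant1$,
\begin{equation}
w\frac{d}{dw}\frac{w\ln w}{w-1}=\frac{w(w-1-\ln w)}{(w-1)^2}\geqslant\frac12,
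\end{equation}
since this inequality is equivalent to $\sinh\ln w\geqslant\ln w$. Therefore
\begin{equation}
uf'(u)\geqslant\tfrac12(m_h^2+3m_Z^2)\qquad\text{for }u\geqslant m_h^2 .
\label{fprime}
\end{equation}
Second, as a function of $\rho=1/(\sigma+u)$ on $0<\rho<1/\sigma$,
\begin{equation}
-\frac1\rho\frac{df}{d\rho}=\sum_Vk_Vm_V^2\int_0^\infty\frac{t\,dt}{t+m_V^2}\,\frac{1}{\rho\,[1+(t-\sigma)\rho]^2}.
\end{equation}
The last factor has a strictly convex logarithm, so it is strictly convex. Hence $\rho^{-1}df/d\rho$ is strictly concave.

\section{Triangles with several heavy lines at arbitrary energy}
\label{threshold}

Take Higgsstrahlung kinematics and at least two heavy lines. Define $M^2=\xi m_b^2+(1-\xi)m_c^2$ and $N^2=m_a^2+M^2\geqslant m^2$. In the variables \eqref{tauxi}, $dx\,dy/D=d\xi\,d\tau/[(1+\tau)P]$, with
\begin{equation}
P=m_a^2\tau^2+P_1\tau+P_0-i0,\qquad P_1=N^2-\xi m_h^2-(1-\xi)m_Z^2\geqslant\tfrac34N^2,\qquad P_0=M^2-\xi(1-\xi)s .
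\end{equation}
Each zero of $P$ has negative real part or lies just above the positive axis, so we can again rotate to $\tau=-it$. There $|P|^2=(P_0-m_a^2t^2)^2+P_1^2t^2$. Since $2P_0m_a^2\leqslant N^4/2<P_1^2$,
\begin{equation}
|P|\geqslant\tfrac34N^2t,\qquad|P|\geqslant|P_0| .
\label{Pbounds}
\end{equation}
The factors $1-2x$ and $1-2y$ have modulus at most one on this contour. Apart from them, six numerators occur in Eqs.~\eqref{D2} and \eqref{odd}.

For $xm_a^2$ and $xm_am_b$, use the first inequality in Eq.~\eqref{Pbounds}, with $m_a^2\leqslant N^2$ and $m_am_b\leqslant N^2/(2\sqrt\xi)$. Each integral is at most $2\pi/3<2.1$.

The other numerators are $ym_b^2$, $ym_am_b$, $zm_am_c$ and $zm_bm_c$. After multiplication by $|1+\tau|$, each is bounded by $NM/[2\sqrt{\xi(1-\xi)}]$. Put $\xi=\sin^2\psi$ and use $|P|\geqslant|P_0|^{1/8}(3N^2t/4)^{7/8}$ and $M\leqslant N$. Each integral is then at most
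\begin{equation}
\Big(\frac43\Big)^{7/8}\int_0^\infty\frac{t^{-7/8}\,dt}{1+t^2}\int_0^{\pi/2}d\psi\,\Big(\frac{M^2}{|P_0|}\Big)^{1/8}.
\label{Ibound}
\end{equation}
The $t$ integral equals $\pi/[2\sin(\pi/16)]<8.06$.

If $2s\leqslant(m_b+m_c)^2$, the inequality $M^2\geqslant\xi(1-\xi)(m_b+m_c)^2$ gives $M^2/|P_0|\leqslant2$. Otherwise $M^2\leqslant2s$, and we write $P_0=s(\xi-\xi_1)(\xi-\xi_2)$. Replacing each root by the nearest point $\sin^2\psi_k$ of $[0,1]$ gives
\begin{equation}
\frac{M^2}{|P_0|}\leqslant2\prod_{k=1,2}\big|\sin(\psi-\psi_k)\sin(\psi+\psi_k)\big|^{-1}.
\end{equation}
The right side is even and $\pi$-periodic, so H\"older's inequality can be applied to its four factors over a full period. In both cases, the $\psi$ integral is at most $2^{1/8}\int_0^{\pi/2}(\sin\psi)^{-1/2}d\psi<2.87$. The expression \eqref{Ibound} is thus below $30$.

Each of Eqs.~\eqref{D2} and \eqref{odd} has two $T$ integrals, whose bounds add up to $32.1$, and four $S$ integrals, whose bounds add up to $92.1$. With Eq.~\eqref{TS} and $\delta\leqslant\frac14$,
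\begin{align}
|\Delta_2^{\rm hh}|&\leqslant\kappa\delta^2\big[32.1\,(2+\delta)+92.1\,(1+\delta)\big]\leqslant200\,\kappa\delta^2,\\
|\tilde\lambda_1|&\leqslant\kappa\delta^2\big[32.1\,(4\delta)+92.1\,(1+\delta)\big]\leqslant150\,\kappa\delta^2 ,
\end{align}
which completes the derivation of Eq.~\eqref{HSall}.

\end{document}
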